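\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\AD{{\cal A}}
\def\HD{{\cal H}}
\def\MD{{\cal M}}
\def\VD{{\cal V}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\begin{document}
\phantom{.} \hfill Claude. Autonomous unpublished manuscript
\begin{center}
{\large HIGGS VACUA IN NON-COMMUTATIVE GEOMETRY:\\[6pt]
A COMPARISON FOR ARBITRARY MASS MATRICES}
\end{center}
\vspace{1cm}

\begin{abstract}
In the electroweak model, Connes' construction needs two generations of
unequal mass to produce the Higgs potential that the Marseille-Mainz
construction gives with one. We extend this comparison to all left-right
models over sums of complex matrix algebras. For generic masses, the
Marseille-Mainz potential breaks the symmetry if and only if some summand
$M(n,\CC)$ carries at least $n$ generations, and Connes' potential if and
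only if some summand carries at least $n+1$. Below its threshold each
potential is identically zero. If the mass matrix factorizes over
non-degenerate generations, the potentials bound each other, with optimal
constants, and have the same vacua. For unrestricted mass matrices we
classify the two spaces of vacua up to homeomorphism: they form an arbitrary
pair of non-empty closed semialgebraic sets, one contained in the other.
\end{abstract}
\newpage

{\bf 1.}
In the standard model the Higgs potential is an input. In non-commutative
geometry it is the square of a curvature and can be calculated. Two ways of
doing so are the construction of Connes and Lott \cite{CL,CONN} and that of
the Marseille and Mainz groups \cite{CEV,HPS}. Following Papadopoulos, Plass
and Scheck \cite{PPS}, we call them (I) and (II). These authors compared the
two for the groups $U(1)\times U(1)$ and $SU(2)\times U(1)$. They showed that
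the factor $\tr (MM^{\dagger})^{2}$ in the potential of (II) is replaced in
(I) by the same expression for the traceless part of $MM^{\dagger}$. Hence (I)
breaks the symmetry only with two or more generations of unequal mass.

The differential algebra of (I) was described for general matrix algebras in
\cite{KPPW}, and a general formula for its potential is given in \cite{SZ,IS}.
Much less is known about the minima. Chamseddine \cite{CHAM} observed that
eliminating the auxiliary fields tends to remove the whole potential, unless
the mass matrices are constrained or one summand of the algebra is
one-dimensional. Iochum and Sch\"ucker \cite{IS} gave one model with three
isolated gauge orbits of vacua and another with a continuous family, and left
the general study of degenerate vacua aside. Majid and Sch\"ucker \cite{MS}
found a circle of flat connections on a four-point space. We know of no
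earlier threshold for the number of generations in a general algebra, and of
no classification of the spaces of vacua.

This note supplies both. We first write the potentials of (II) and (I) in a
common form and derive exact criteria for their vanishing and for symmetry
breaking. We then prove that, for generic masses, (I) always needs exactly one
generation more than (II). Next we extend the result of \cite{PPS} to every
algebra, for mass matrices that factorize over the generations. Finally we
show that, without factorization, the only general relation between the two
spaces of vacua is that one contains the other. The idea that moduli spaces
may realize all semialgebraic shapes is due to Mn\"ev \cite{MNEV}; see
\cite{KM,KING} for the case of mechanical linkages. Our proofs do not use
those theorems.

\vspace{12pt}
{\bf 2.} We begin with the data common to both constructions and with (II).
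Writing $M(n)$ for $M(n,\CC)$, let
\[ \AD=\bigoplus_{i}M(n_{i})\, ,\qquad
   \HD=\bigoplus_{i}\CC^{n_{i}}\otimes\CC^{g_{i}}\, ,\qquad g_{i}\geq 1\, . \]
We call the summands {\it nodes\/}, and $g_{i}$ the number of generations at
the node $i$. Each node is either left-handed or right-handed, and both kinds
occur. Thus $\AD=\AD_{L}\oplus\AD_{R}$, $\HD=\HD_{L}\oplus\HD_{R}$, and the
grading $\Gamma$ belongs to $\AD$. The mass matrix is an arbitrary linear map
$M:\HD_{R}\to\HD_{L}$. Put
\[ D=\begin{pmatrix}0&M\\ M^{\dagger}&0\end{pmatrix}\, ,\qquad
   \Phi=\begin{pmatrix}0&\phi\\ \phi^{\dagger}&0\end{pmatrix}\, ,\qquad
   \phi\in\VD:={\rm span}\,(\AD_{L}M\AD_{R})\, . \]
Since $\Gamma[D,\Gamma]=-2D$, the internal one-forms $\sum a[D,b]$ make up the
$\AD$-bimodule generated by $D$. Therefore $\Phi=D+A$, with $A$ a hermitean
one-form, runs through exactly the operators just displayed. The gauge group
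is the unitary group of $\AD$, acting by $\Phi\to u\Phi u^{\dagger}$.

In (II) the matrix derivative is, up to factors of $i$, the graded commutator
with $D$. The scalar part of the field strength is
\[ F=\{D,A\}+A^{2}=\Phi^{2}-D^{2}\, . \]
It transforms covariantly up to the terms $u[D^{2},u^{\dagger}]$, which
generate the bimodule
\begin{equation} J={\rm span}\,\{a[D^{2},b]\, :\ a,b\in\AD\}\, . \label{J}
\end{equation}
If $J=0$, as in the toy model of \cite{CEV,PPS}, the matrix derivative is
nilpotent and the potential is $\tr F^{2}$. In general $J$ has to be divided
out, which gives
\begin{equation} V_{II}(\Phi)=\dist^{2}(\Phi^{2}-D^{2},\,J) \label{VII}
\end{equation}
in the norm $\|X\|^{2}=\tr X^{\dagger}X$. This is the version of (II) proposed
in \cite{PP}, where it is shown to reproduce the bosonic sector of the
Marseille-Mainz electroweak model. It is also the ``preliminary'' potential of
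\cite{IS}. We adopt (\ref{VII}) throughout. In sect.~6 we treat models with
$J=0$, for which no such choice is involved.

\vspace{12pt}
{\bf 3.} We turn to (I). The differential of $A=\sum a[D,b]$ is represented by
\[ \sum[D,a][D,b]=\{D,A\}-\sum a[D^{2},b]\, . \]
The ideal to be divided out in the internal two-forms consists of these
expressions for $A=0$, so it is contained in $J$. It is in fact equal to $J$
\cite{KPPW}. Indeed, let $a,b$ lie in the same one of $\AD_{L},\AD_{R}$, with
unit $e$. Then $a[D,b]-ab[D,e]=0$, while
$a[D^{2},b]-ab[D^{2},e]=a[D^{2},b]$, and these elements span $J$. The internal
curvature is therefore $F$ modulo $J$.

After tensoring with the functions on space-time, the scalar part of the ideal
is enlarged to $\AD+J$ \cite{KPPW,SZ}. The potential of (I) is the squared
norm of the part of the curvature orthogonal to this space
(\cite{IS}, eqs.~(9), (10) and the formula between them):
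\begin{equation} V_{I}(\Phi)=\dist^{2}(\Phi^{2}-D^{2},\,\AD+J)\, . \label{VI}
\end{equation}
Both potentials are gauge invariant and vanish at $\Phi=D$, so their minima
are their zeros. We denote the sets of zeros modulo gauge transformations by
$\MD_{I}$ and $\MD_{II}$. They do not depend on the choice of scalar product,
and
\[ \emptyset\neq\MD_{II}\subset\MD_{I}\, . \]

Let $N$ stand for $\AD+J$ in (I) and for $J$ in (II). As
$\Gamma\Phi\Gamma=-\Phi$, the only gauge invariant field is $\Phi=0$. We say
that $V$ breaks the symmetry if this is not a vacuum. Then
\begin{equation}
V\mbox{ breaks the symmetry}\iff D^{2}\notin N\, ,\qquad
V\equiv 0\iff D\AD D\subset N\, . \label{crit}
\end{equation}
The first assertion follows by setting $\Phi=0$. For the second, $V\equiv 0$
implies $D^{2}\in N$, and hence
$\phi\phi^{\dagger},\phi^{\dagger}\phi\in N$ for all $\phi\in\VD$.
Polarization gives $MaM^{\dagger},M^{\dagger}aM\in N$ for all $a$. The
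converse holds because $N$ is a bimodule.

These conditions can be checked node by node. Write $X_{ij}$ for the block of
an operator $X$ between the nodes $i$ and $j$. By (\ref{J}), the bimodule
$J_{ij}$ is generated by $(D^{2})_{ij}$ if $i\neq j$, and by the commutators
$[(D^{2})_{ii},a]$ if $i=j$. Any bimodule $N_{ij}$ is the tensor product of
all $n_{i}\times n_{j}$ matrices with a space of $g_{i}\times g_{j}$ matrices.
For a $g_{j}\times g_{i}$ matrix $h$ consider the bimodule map
$X\mapsto\tr_{2}(X(1\otimes h))$, where $\tr_{2}$ is the trace over
generations. Call $h$ a {\it test\/} if this map vanishes on $N_{ij}$. Then
$N_{ij}$ is the common kernel of the maps given by its tests. With
\[ \Sigma_{ij}(h):=\tr_{2}\big((D^{2})_{ij}(1\otimes h)\big)\, , \]
the tests are the solutions of
\begin{equation}
\begin{array}{ll}
\Sigma_{ij}(h)=0 & \mbox{for }i\neq j\, ,\\[2pt]
\Sigma_{ii}(h)\in\CC\,1 & \mbox{for }i=j\mbox{ in (II)}\, ,\\[2pt]
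\Sigma_{ii}(h)\in\CC\,1\, ,\ \tr h=0\quad & \mbox{for }i=j\mbox{ in (I)}\, .
\end{array} \label{tests}
\end{equation}
Now $D^{2}\notin N$ means that $\Sigma_{ij}(h)\neq 0$ for some test, which can
only happen for $i=j$. We conclude:

\vspace{6pt}\noindent
{\it For any mass matrix, {\rm (II)} breaks the symmetry if and only if
$\Sigma_{ii}(h)=1$ has a solution at some node, and {\rm (I)} does so if and
only if there is a traceless solution at some node.}

\vspace{6pt}\noindent
For $n_{i}=1$ the map $\Sigma_{ii}$ is the linear form
$h\mapsto\tr((D^{2})_{ii}h)$. A traceless solution then exists precisely when
$(D^{2})_{ii}$ is not a multiple of the unit matrix. This is the condition
found in \cite{PPS}.

\vspace{12pt}
{\bf 4.} We now count generations. Consider the following properties of $M$.
\begin{itemize}
\item[(a)] If $g_{i}>n_{i}$, then $\Sigma_{ii}$ maps the traceless matrices
onto $M(n_{i})$.
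\item[(b)] If $g_{i}=n_{i}$, then $\Sigma_{ii}$ is bijective and $1$ is not
the image of a traceless matrix.
\item[(c)] If $g_{i}<n_{i}$, then $\Sigma_{ii}$ is injective and $1$ is not in
its image.
\item[(d)] If $i\neq j$ have the same handedness, $g_{i}\leq n_{i}$ and
$g_{j}\leq n_{j}$, then $\Sigma_{ij}$ is injective.
\end{itemize}
Each property says that certain linear maps have maximal rank. These are the
$\Sigma_{ij}$ and the maps $(h,\lambda)\mapsto\Sigma_{ii}(h)-\lambda 1$, with
$h$ restricted to be traceless where required. Their entries are polynomials
in $M$ and $\bar M$. If one mass matrix has all the properties, then so does
every $M$ outside a proper real algebraic subset.

Take $M=vw^{\dagger}$ with unit vectors $v\in\HD_{L}$, $w\in\HD_{R}$. The
component of $v$ or $w$ at the node $i$ is an $n_{i}\times g_{i}$ matrix
$X_{i}$, which we choose of maximal rank. For nodes of the same handedness,
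\[ \Sigma_{ij}(h)=X_{i}\,h^{T}X_{j}^{\dagger}\, . \]
If $g_{i}>n_{i}$, then $\Sigma_{ii}$ is onto. It annihilates the $h$ for which
$h^{T}$ is the projector onto $\ker X_{i}$, and this $h$ has non-zero trace.
This proves (a). If $g_{i}=n_{i}$, the only solution of $\Sigma_{ii}(h)=1$ is
$h^{T}=(X_{i}^{\dagger}X_{i})^{-1}$, whose trace is positive. This proves (b).
In (c) and (d) the $X$'s are injective, and in (c) all images have rank less
than $n_{i}$.

Assume (a)--(d). If all $g_{i}\leq n_{i}$, then by (\ref{tests}) the only test
in (I) for any even block is $h=0$. So $N$ contains all even operators and
$V_{I}\equiv 0$. The same holds in (II) if all $g_{i}<n_{i}$. In the remaining
cases (a) or (b) supplies the solution required at the end of sect.~3. We have
proved:

\vspace{6pt}\noindent
{\bf (A)} {\it Let $\Delta=\max_{i}(g_{i}-n_{i})$. For all mass matrices
outside a proper real algebraic subset, the potentials behave as follows.}
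\begin{center}
\begin{tabular}{c|ccc}
 & $\Delta<0$ & $\Delta=0$ & $\Delta>0$\\ \hline
$V_{II}$ & vanishes identically & breaks the symmetry & breaks the symmetry\\
$V_{I}$ & vanishes identically & vanishes identically & breaks the symmetry
\end{tabular}
\end{center}
The familiar requirement of two generations is thus due to the summand $\CC$.
For $M(2)\oplus M(2)$, say, (I) generically needs three.

The mass matrices in \cite{PPS} have the special form $M=M_{0}\otimes m$ on
$\HD_{0}\otimes\CC^{g}$, where $m\neq 0$ is a $g\times g$ matrix. Let
$(\AD,\HD_{0},M_{0})$ be any model of sect.~2, and mark its objects by an
index $0$. A change of the left and right generation bases makes $m$ diagonal
and non-negative. Then
\[ \Phi=\Phi_{0}\otimes m\, ,\qquad F=F_{0}\otimes m^{2}\, ,\qquad
   J=J_{0}\otimes m^{2}\, . \]
If $P_{0}$ is the orthogonal projector onto the complement of $J_{0}$, we have
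$V_{II}=\tr(m^{4})\,\|P_{0}F_{0}\|^{2}$. Let $X_{\perp}$ denote the traceless
part of a $g\times g$ matrix $X$. The orthogonal projector
$P_{0}\otimes(\cdot)_{\perp}$ annihilates both $J$ and $\AD\otimes 1$. Hence
\[ V_{I}\geq\|(m^{2})_{\perp}\|^{2}\,\|P_{0}F_{0}\|^{2}\, . \]
Equality holds if $P_{0}F_{0}\in\AD$, since one may then subtract
$(F_{0}-P_{0}F_{0})\otimes m^{2}$ and $P_{0}F_{0}\otimes\tr(m^{2})/g$ from
$F$. This is the situation of \cite{PPS}. At the other extreme,
$V_{I}=V_{II}$ if $P_{0}F_{0}$ is orthogonal to $\AD$. This occurs, with
$V_{II}\neq 0$, for $\AD_{L}=\AD_{R}=\CC\oplus\CC$ and
\[ M_{0}=\frac{1}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\, ,\qquad
 \phi_{0}=\frac{1}{\sqrt2}\begin{pmatrix}1&1\\1&1\end{pmatrix}\, . \]
We have obtained:

\vspace{6pt}\noindent
{\bf (B)} {\it For every algebra and every mass matrix $M_{0}\otimes m$,
\[ \frac{\tr\,(mm^{\dagger})_{\perp}^{2}}{\tr\,(mm^{\dagger})^{2}}\;V_{II}
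   \ \leq\ V_{I}\ \leq\ V_{II}\, , \]
and both constants are optimal. If $mm^{\dagger}$ is not a multiple of the
unit matrix, then $\MD_{I}=\MD_{II}$.}

\vspace{6pt}\noindent
The last example, taken with $g=1$, also shows that $V_{I}$ need not vanish
when all masses are equal. Furthermore, let $M_{0}$ be generic with one
generation at each node. If all $n_{i}>1$, then (A) and (B) give
$V_{I}\equiv 0$ for every $m$, in line with \cite{CHAM}. By (A), this loss of
the potential is caused by factorization: enough generations with generic
couplings restore it.

\vspace{12pt}
{\bf 5.} We now ask which pairs $(\MD_{I},\MD_{II})$ can occur at all. There
is one evident restriction. A finite set of generators of the invariant
polynomials of a compact group defines a proper map which separates orbits,
and which identifies the orbit space with a closed semialgebraic set
\cite{PS}. The zeros of $V_{I}$ and $V_{II}$ are invariant algebraic sets. So
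$(\MD_{I},\MD_{II})$ is homeomorphic to a pair $Z\supset Z'\neq\emptyset$ of
closed semialgebraic subsets of some $\RR^{d}$. We show that every such pair
arises, by first describing it in terms of ellipsoids and then building a
model that imposes these ellipsoids.

Add a point $\infty$ to $Z$ and $Z'$ by stereographic projection. A compact
semialgebraic set can be triangulated so that finitely many given closed
semialgebraic subsets become subcomplexes (\cite{BCR}, Theorem 9.2.1). Thus
\[ (Z,Z')\cong(K\setminus\{\infty\},\,L\setminus\{\infty\})\, , \]
where $K$ is a finite simplicial complex, $L$ a subcomplex, and $\infty$ a
vertex of $L$. After a barycentric subdivision, pairwise adjacent vertices of
$K$ always span a simplex, and a simplex of $K$ belongs to $L$ as soon as its
vertices do.

Consider row vectors $q=(z,w)\in\CC^{n}$, with one coordinate $z_{j}$ for each
vertex and one further coordinate $w$. Form the following list of hermitean
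forms $qHq^{\dagger}$:
\begin{equation}
\begin{array}{l}
|w|^{2}\, ;\qquad \pm\,{\rm Im}\,z_{j}\bar z_{l}\ \mbox{ and }\
-{\rm Re}\,z_{j}\bar z_{l}\quad (j\neq l)\, ;\\[3pt]
{\rm Re}\,z_{j}\bar z_{l}\quad (j\neq l\mbox{ not adjacent})\, .
\end{array} \label{forms}
\end{equation}
All of them are $\leq 0$ at $q\neq 0$ exactly when $w=0$ and $z$ is a phase
times a non-negative vector supported on a simplex. Up to complex multiples,
these vectors are the points of $K$. Append to the list the form
$qH_{\infty}q^{\dagger}=-\sum_{j\neq\infty}|z_{j}|^{2}$, which is negative on
$K$ except at $\infty$.

Let $q_{0}$ be the coordinate vector of a vertex of $L$ other than $\infty$,
and $e$ that of $w$. Let $\Pi$ project onto the coordinates of the vertices
outside $L$. Put
\[ E=e^{\dagger}q_{0}+q_{0}^{\dagger}e\, ,\qquad
   G_{0}=1+\Pi+{\textstyle\frac12}E\, . \]
Let $G_{1},\dots,G_{k}$ be the matrices $G_{0}+\epsilon(H\pm E)$, for all $H$
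in the list and both signs, with $G_{k}=G_{0}+\epsilon(H_{\infty}+E)$. We take
$0<\epsilon<\frac12$ so small that all of them are positive definite. Define
\[ Y=\{q\, :\ qG_{0}q^{\dagger}=1\, ,\quad qG_{a}q^{\dagger}\leq 1\ \ (0<a<k)
   \, ,\quad qG_{k}q^{\dagger}<1\}\, . \]
The two inequalities belonging to $|w|^{2}$ force $w=0$, and hence
$qEq^{\dagger}=0$. The others then reduce to $qHq^{\dagger}\leq 0$ and
$qH_{\infty}q^{\dagger}<0$. On $Y$, the equation $qq^{\dagger}=1$ is
equivalent to $q\Pi=0$. Therefore $q_{0}\in Y$ and
\begin{equation}
(Z,Z')\cong\big(Y/U(1)\, ,\ \{q\in Y:qq^{\dagger}=1\}/U(1)\big)\, . \label{Y}
\end{equation}

Put $C_{a}=G_{a}^{-1}$. Conjugation with $G_{a}^{1/2}$ shows that
\begin{equation}
C_{a}-q^{\dagger}q\ \mbox{ is }\ \left\{\begin{array}{ll}
\mbox{positive definite} & \mbox{if }qG_{a}q^{\dagger}<1\, ,\\
\mbox{non-negative of rank }n-1 & \mbox{if }qG_{a}q^{\dagger}=1\, ,\\
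\mbox{not non-negative} & \mbox{if }qG_{a}q^{\dagger}>1\, .
\end{array}\right. \label{ell}
\end{equation}
In particular, the matrices $B_{a}=C_{a}-q_{0}^{\dagger}q_{0}$ are
non-negative, $B_{0}$ has rank $n-1$, and $B_{k}$ is invertible. We need two
more facts, and the term $E$ was inserted to ensure them. First,
$q_{0}e^{\dagger}=0$ but $q_{0}G_{a}e^{\dagger}\neq 0$, so $q_{0}$ is not an
eigenvector of any $C_{a}$. Consequently $C_{a}$ and $B_{a}$ are not scalar,
and $q_{0}B_{a}\neq 0$. Second, the non-zero eigenvalues of $B_{0}$ are not
all equal. Indeed, $B_{0}$ has the eigenvalues $0$ and $5/3$ on the span of
$q_{0}$ and $e$, and the eigenvalue $1$ on the coordinate $\infty$.

We can now write down the model. Fix $\mu$ larger than all eigenvalues of all
$C_{a}$. The Higgs field $\phi$ will be the direct sum of the blocks
\begin{equation}
\sqrt{\mu}\,p\, ,\qquad
\begin{pmatrix}C_{a}^{1/2}p\\ f_{a}\end{pmatrix},\quad
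\begin{pmatrix}f_{a}\\ q\\ s_{a}\end{pmatrix}\quad(0\leq a\leq k)\, ,\qquad
\begin{pmatrix}s_{k}&x\\ t&y\end{pmatrix},\qquad x\, . \label{blocks}
\end{equation}
Here $q$ is a row vector, $s_{0}$ has size $(n-1)\times n$, and all other
fields have size $n\times n$. There are two right-handed nodes $R,R'$, both
equal to $M(n)$. The node $R'$ acts on the columns containing $x$, and $R$ on
all others. The left-handed nodes are named after the fields:
\[ [p]=[q]=\CC\, ,\qquad [s_{0}]=M(n-1)\, ,\qquad
   [f_{a}]=[t]=M(n)\, ,\qquad [s_{a}]=M(n)\ \ (a\geq 1)\, . \]
Each acts on the rows in which its letter appears, and $[s_{k}]$ also acts on
the rows of the last block. The mass matrix $M$ is the value of (\ref{blocks})
at
\[ p=x=1\, ,\quad q=q_{0}\, ,\quad f_{a}=(\mu-C_{a})^{1/2}\, ,\quad
   s_{a}=B_{a}^{1/2}\ \ (a\geq 1)\, , \]
\[ s_{0}^{\dagger}s_{0}=B_{0}\, ,\quad y=\kappa\, ,\quad
   t=-\kappa B_{k}^{-1/2}\, . \]
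The number $\kappa>0$ is taken so small that $B_{k}+\kappa^{2}B_{k}^{-1}$ is
not scalar. Each field joins its own pair of nodes and is non-zero in $M$, and
$p=1$ is invertible. Hence $\VD$ consists of all sums (\ref{blocks}), with the
fields varying freely and independently.

We go through the blocks of the condition $\Phi^{2}-D^{2}\in N$, using the
description of $J_{ij}$ in sect.~3. We repeatedly use the fact that any
non-zero matrix generates the whole space of matrices of its size as a
bimodule over the full matrix algebras. Pairs of nodes which share no block of
(\ref{blocks}) give no condition.

Each of the pairs $([f_{a}],[q])$, $([f_{a}],[s_{a}])$, $([q],[s_{a}])$ and
$(R,R')$ meets in a single block, where the entry of $D^{2}$ is non-zero. For
the third pair this is because $q_{0}B_{a}\neq 0$, and for the fourth the
entry is $B_{k}^{1/2}-\kappa^{2}B_{k}^{-1/2}$. The pair $([p],[f_{a}])$ also
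meets in a single block, where the entry is invertible. In all these positions
$J$ contains every matrix, so no condition arises.

At the nodes $[f_{a}]$, $[t]$ and $[s_{a}]$ with $a<k$, the diagonal block of
$\Phi^{2}$ lies in $\AD$. That of $D^{2}$ is not scalar, by the two facts
noted after (\ref{ell}). Thus $J$ contains the whole summand of $\AD$, and
again no condition arises. Six blocks remain.
\begin{itemize}
\item[$\bullet$] At $[p]$ we have $J=0$. The matrices $\mu(pp^{\dagger}-1)$
and $C_{a}^{1/2}(pp^{\dagger}-1)C_{a}^{1/2}$ must all equal one scalar $c$,
with $c=0$ in (II). Since $C_{a}<\mu$, this forces $c=0$ in (I) as well. So
$p$ is unitary.
\item[$\bullet$] At $R$, the operator $D^{2}$ equals $\mu$ on the blocks of
the first three kinds, and $B_{k}+\kappa^{2}B_{k}^{-1}$ on the fourth. So $J$
consists of all matrices in the fourth block. In the other blocks
$\phi^{\dagger}\phi-\mu$ must take a common value, which is $0$ by the first
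block. This gives
\begin{equation} f_{a}^{\dagger}f_{a}=\mu-p^{\dagger}C_{a}p\, ,\qquad
 s_{a}^{\dagger}s_{a}=p^{\dagger}C_{a}p-q^{\dagger}q\, . \label{fs}
\end{equation}
\item[$\bullet$] The node $[s_{k}]$ occurs three times. There
$\Phi^{2}-D^{2}=(\sigma,\sigma+\xi,\xi)$, with
$\sigma=s_{k}s_{k}^{\dagger}-B_{k}$ and $\xi=xx^{\dagger}-1$. The elements of
$J$ are the triples $(b,b,0)$, and those of $\AD$ are $(b,b,b)$. In both
constructions the condition is that $x$ be unitary.
\item[$\bullet$] At $R'$ we have $J=0$. With $x$ unitary,
$\Phi^{2}-D^{2}=(y^{\dagger}y-\kappa^{2},0)$. In both constructions the
condition is $y^{\dagger}y=\kappa^{2}$.
\item[$\bullet$] Between $[s_{k}]$ and $[t]$, both $D^{2}$ and $N$ vanish.
The condition is
\begin{equation} s_{k}t^{\dagger}+xy^{\dagger}=0\, . \label{inv}
\end{equation}
\item[$\bullet$] At $[q]$ we have $J=0$, and $\Phi^{2}-D^{2}$ is the scalar
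$qq^{\dagger}-1$. This gives no condition in (I), and $qq^{\dagger}=1$ in
(II).
\end{itemize}
Use the gauge group of $R$ to set $p=1$. By (\ref{ell}), the equations
(\ref{fs}) are solvable if and only if all $qG_{a}q^{\dagger}\leq 1$, with
equality for $a=0$, because $s_{0}$ has only $n-1$ rows. They determine
$f_{a}$ and $s_{a}$ up to the gauge groups of $[f_{a}]$ and $[s_{a}]$. The
gauge groups of $R'$ and $[t]$ then bring $x$ to $1$ and $y$ to $\kappa$.
Equation (\ref{inv}) has a solution $t$ if and only if $s_{k}$ is invertible,
that is, $qG_{k}q^{\dagger}<1$. This solution is unique.

Under gauge transformations $qp^{\dagger}$ changes only by a phase, and all
phases occur. Hence $\phi\mapsto qp^{\dagger}$ induces a continuous bijection
$\MD_{I}\to Y/U(1)$. It is proper, since all fields other than $t$ are
bounded, and $t$ is bounded over compact subsets of $Y$. It is therefore a
homeomorphism, and it maps $\MD_{II}$ onto the subset $qq^{\dagger}=1$. In
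view of (\ref{Y}) we have proved:

\vspace{6pt}\noindent
{\bf (C)} {\it Up to homeomorphism, the pairs $(\MD_{I},\MD_{II})$ are exactly
the pairs $Z\supset Z'\neq\emptyset$ of closed semialgebraic sets. Every such
pair is realized by a model in which both potentials break the symmetry.}

\vspace{6pt}\noindent
The toy model of \cite{PPS} realizes a half-line with a marked point for one
generation, and a single point for two non-degenerate generations. By (C), the
vacua of (I) may just as well form any closed smooth manifold, out of which
(II) selects any non-empty finite set.

\vspace{12pt}
{\bf 6.} We finally consider models with $D^{2}=1$. Here $J=0$, the matrix
derivative is a true differential, and (II) applies in its original form, with
$V_{II}=\tr(\Phi^{2}-1)^{2}$. Its vacua are the unitary elements of $\VD$.
Thus $\MD_{II}$ is compact and semialgebraic, and so is homeomorphic to a
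finite polyhedron.

Conversely, let $K$ be any non-empty finite simplicial complex, subdivided as
before. Put $G_{a}=1+\epsilon H$ for the forms $H$ in (\ref{forms}), with
$\epsilon>0$ small, and $C_{a}=G_{a}^{-1}$. Then
\[ K\cong\{q\, :\ qq^{\dagger}=1\, ,\ qG_{a}q^{\dagger}\leq 1
   \mbox{ for all }a\}/U(1)\, . \]
Let $q_{0}$ be the coordinate vector of a vertex. Choose $0<\beta<1$ with
$\beta^{2}C_{a}\leq 1$ for all $a$, and take the blocks
\[ p\, ,\qquad \begin{pmatrix}q\\ s\end{pmatrix},\qquad
   \begin{pmatrix}T_{a}&u_{a}\\ v_{a}&x_{a}\end{pmatrix},\qquad
   \mbox{where}\quad
   T_{a}=\begin{pmatrix}(1-\beta^{2}C_{a})^{1/2}p\\ \beta q\end{pmatrix}. \]
The nodes $[p]$, $[q]$ and $R$ act as in sect.~5, and a node $M(n-1)$ acts on
the rows of $s$. For each $a$, a new left-handed node $M(n)$ acts on the rows
of $(v_{a},x_{a})$, and a new right-handed node $M(n+1)$ on the columns
containing $u_{a}$ and $x_{a}$.

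For unitary $p$ we have
$1-T_{a}^{\dagger}T_{a}=\beta^{2}(p^{\dagger}C_{a}p-q^{\dagger}q)$. At $p=1$,
therefore, $T_{a}$ is a contraction exactly when $qG_{a}q^{\dagger}\leq 1$.
A contraction has the unitary completion of Halmos \cite{HAL},
\[ u_{a}=(1-T_{a}T_{a}^{\dagger})^{1/2}\, ,\qquad
   v_{a}=(1-T_{a}^{\dagger}T_{a})^{1/2}\, ,\qquad x_{a}=-T_{a}^{\dagger}\, . \]
Define $M$ by these formulae at $p=1$, $q=q_{0}$, with $s$ completing $q_{0}$
to a unitary matrix. Then $D^{2}=1$. In $M$, the first $n$ rows of $u_{a}$
have the invertible Gram matrix $\beta^{2}C_{a}$, and its last row has squared
norm $1-\beta^{2}$. Also $s$, $v_{a}$ and $x_{a}$ are non-zero. It follows
that all the fields again vary freely in $\VD$.

A vacuum has $p$ unitary, and we may set $p=1$. Then $qq^{\dagger}=1$ and all
$T_{a}$ are contractions, so $q$ is a point of $K$. Every such $q$ can be
completed to a vacuum, and the completion is unique up to gauge. Indeed,
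$u_{a}u_{a}^{\dagger}=1-T_{a}T_{a}^{\dagger}$ fixes $u_{a}$ up to the new
right-handed gauge group. The remaining rows of each block are an orthonormal
basis of a given subspace, and so are fixed up to the gauge group of their
node. We obtain a continuous bijection $\MD_{II}\to K$ of compact spaces.
Tensoring with $m={\rm diag}(1,2)$ and applying (B) transfers the result to
(I):

\vspace{6pt}\noindent
{\bf (D)} {\it Up to homeomorphism, the spaces $\MD_{II}$ of models with
$D^{2}=1$ are exactly the non-empty finite polyhedra. Each of them is also the
space $\MD_{I}$ of the same model taken in two copies of unequal mass.}

\vspace{12pt}
In conclusion, the single trace condition in (\ref{tests}) decides whether (I)
breaks the symmetry when (II) does. For generic masses it costs exactly one
generation, whatever the algebra. For factorized, non-degenerate masses it has
no effect on the vacua, which explains the agreement found in \cite{PPS}. In
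general the two constructions can differ as much as the inclusion
$\MD_{II}\subset\MD_{I}$ permits. These statements concern classical
potentials of complex left-right models, with no real structure imposed. The
models of sects.~5 and 6 have large gauge groups and are not meant to be
realistic. They show that any further general restriction on the topology of
the vacua must come from additional assumptions.

\end{document}
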